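\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Stable Determination of the Kinetics of a Reaction--Diffusion System from One Partial Boundary Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the kinetics $F$ in a reaction--diffusion system $\partial_tu-D\Delta u=F(u)$, with $m$ species in $d$ space dimensions, from a single boundary experiment. For $m\leq d$ we construct one Dirichlet input, supported in an arbitrary open part of the boundary, whose flux on that part determines the diffusivities and a general smooth $F$ on a prescribed ball of states. The diffusivities may differ from each other, and $F$ is subject to no monotonicity, sign or analyticity condition. We also prove a H\"older stability estimate whose exponent tends to one as the smoothness of $F$ increases. Analytic kinetics are determined for every $m$, whereas for $m\geq d+2$ no finite number of regular inputs determines smooth kinetics. The proof treats the difference of two kinetics as a source term. Positive adjoint solutions identify its Taylor coefficients at the initial state, and a scale-invariant Volterra inequality carries this information to the whole ball.
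\end{abstract}

\section{Introduction}

Let $d,m\geq2$, let $\Omega\subset\R^d$ be a bounded domain with $\cC^\infty$ boundary, and let $D=\operatorname{diag}(a_1,\dots,a_m)$ with $a_i>0$. We consider the system
\begin{equation}\label{IBVP}
\left\{\begin{aligned}
\partial_tu-D\Delta u&=F(u), &&\text{in }\Omega\times(0,T),\\
u&=h, &&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=0, &&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $u=(u^1,\dots,u^m)$, and $F:\R^m\to\R^m$ satisfies $F(0)=0$. Thus $u$ is the deviation from a homogeneous equilibrium. We ask whether the vector field $F$ can be recovered from the flux $D\partial_\nu u$ produced by one input $h$ and recorded on a nonempty open set $S\subset\partial\Omega$.

Systems of this form describe interacting chemicals and populations, and $F$ is the law of their interaction. It is a function of several concentrations, and its form is often unknown. The case of unequal diffusivities cannot be set aside, since it is responsible for Turing patterns \cite{Turing}.

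For a scalar equation, the problem with one measurement goes back to DuChateau and Rundell \cite{DR} and to Pilant and Rundell \cite{PR}. Stability estimates were obtained in \cite{EEK,COY}. Recently Choy, Deng, Jin and Kian \cite{CDJK} proved uniqueness and H\"older stability from the flux on an arbitrary part of the boundary, provided that the difference of the two nonlinearities changes sign finitely many times. Their method has an elliptic counterpart in \cite{KLWZ}. It regards that difference as a source, tests it against a positive solution of the adjoint equation, and uses the maximum principle to uncover the values of $u$ in increasing order.

Much less is known for systems. Isakov \cite{Isakov01} recovered nonlinear terms of systems from infinitely many measurements, by the linearization method of \cite{Isakov93}. Families of inputs are also used for the population models in \cite{LLL}. With a single experiment, Kaltenbacher and Rundell \cite{KR} recovered reaction terms of a two-species system which are functions of one variable, such as $f(u^1)$, or $\phi(w(u^1,u^2))$ with $w$ known. The recent works \cite{RYL,BhK} concern coefficients of linear systems. For linear equations one can also encode infinitely many experiments in one input, see \cite{CY,QFX}, and single random measurements are studied in \cite{Random}. To our knowledge, it has remained open whether one regular input can determine a general $F$ of several variables, even for two species in the plane.

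The scalar argument meets three obstacles. A vector field of several variables has no sequence of sign intervals. The states are not ordered. Finally, \eqref{IBVP} has no maximum principle: for distinct diffusivities, the regions that are invariant for all data are boxes, and they impose sign conditions on $F$ \cite{CCS}.

The purpose of this paper is to answer the question positively when $m\leq d$. This includes two species in the plane, and two or three species in space. We give an explicit input for which the flux on $S$ determines $D$ and $F$ (Theorem \ref{thm:uniq}), and we show that the determination of $F$ is H\"older stable with an exponent close to one (Theorem \ref{thm:stab}). The condition $m\leq d$ says that the unknown depends on no more variables than the data. It is necessary for our input, and for arbitrary regular inputs it can be relaxed by at most one (Proposition \ref{prop:sharp}).

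Section \ref{sec:main} describes the input and states the results. Uniqueness is proved in Section \ref{sec:uniq} and stability in Section \ref{sec:stab}. Section \ref{sec:sharp} deals with the restriction on the number of species.

\section{Main results and discussions}\label{sec:main}

We write $B_R$ for the closed ball of radius $R$ about the origin of $\R^m$, and $\mathbb S^{m-1}$ for the unit sphere. We set $\|F\|_{\cC^l(B_R)}=\max_{j\leq l}\sup_{B_R}|\nabla^jF|$, where $|\cdot|$ is the operator norm. The spaces $\cC^{2,1}$, $W^{2,1}_p$ and $\cC^{\gamma,\gamma/2}$ are the usual parabolic spaces \cite{LSU}. Fix $T,R>0$ and $M\geq1$. The class $\cA$ consists of all pairs $(D,F)$ with
\[
M^{-1}\leq a_i\leq M,\qquad F\in\cC^3(\R^m;\R^m),\qquad F(0)=0,\qquad \|F\|_{\cC^3(B_R)}\leq M .
\]

We now describe the input. Choose coordinates $x=(x',x_d)$ such that $0\in S$ and $\{x_d=0\}$ is tangent to $\partial\Omega$ at $0$. Let $Z=\{|x'|<2r_0,\ |x_d|<2r_0\}$. We take $r_0>0$ so small that $S\setminus\overline Z\neq\emptyset$, that $\partial\Omega\cap Z\subset S$, and that $\partial\Omega\cap Z$ is the graph over $\{|x'|<2r_0\}$ of a function with gradient at most $1/4$. We choose two profiles with values in $B_1$.
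\begin{enumerate}
\item[(H1)] $\Theta_0\in\cC_c^\infty(\R^d\setminus\overline Z;\R^m)$ satisfies $\partial\Omega\cap\operatorname{supp}\Theta_0\subset S$, and no nonzero homogeneous polynomial vanishes identically on $\Theta_0(\partial\Omega)$.
\item[(H2)] $\Psi\in\cC_c^\infty(\{|y'|<1\};\R^m)$. If $m\leq d$, there is moreover a compact set $K\subset\R^{d-1}$ such that $|\Psi|=1$ near $K$, $\Psi(K)=\mathbb S^{m-1}$, and $\nabla\Psi$ has rank $m-1$ on $K$.
\end{enumerate}
Such profiles exist. For (H1), pick a point of $S\setminus\overline Z$, a tangent vector $e\neq0$ at that point, and rationally independent numbers $\lambda_1,\dots,\lambda_m$. Multiply $(\exp(\lambda_1e\cdot x),\dots,\exp(\lambda_me\cdot x))$ by a small cutoff function centred at the point. Distinct monomials then give distinct exponentials, which are linearly independent on every interval. For (H2), let $K$ consist of two disjoint closed balls. Near each of them, let $\Psi$ be an affine map onto $\R^{m-1}$ followed by an inverse stereographic projection, so that the two images contain opposite closed hemispheres. Then cut off.

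Let $\chi\in\cC_c^\infty((-1,1);[0,1])$ be equal to $1$ on $[-\frac12,\frac12]$, and put $\rho=r_0/\sqrt T$. For an integer $k\geq4$, the input is the restriction to $\partial\Omega\times(0,T]$ of
\begin{equation}\label{input}
h=\varphi(t)\,\Theta(x,t),\qquad \varphi(t)=R\Big(\frac tT\Big)^k,\qquad
\Theta(x,t)=\Theta_0(x)+\chi\Big(\frac{x_d}{\rho\sqrt t}\Big)\Psi\Big(\frac{x'}{\rho\sqrt t}\Big).
\end{equation}
The two terms of $\Theta$ have disjoint supports, and $\Theta=\Psi(x'/(\rho\sqrt t))$ on $\partial\Omega\cap Z$. Moreover,
\begin{equation}\label{Theta}
|\Theta|\leq1,\qquad |\partial_t^j\nabla^n\Theta|\leq C_{j,n}\,t^{-j-n/2}\quad\text{in }\R^d\times(0,T].
\end{equation}
Hence the input is supported in $S$, it is smooth for $t>0$, and its extension by zero to $t\leq0$ is of class $\cC^{k-1}$.

Lemma \ref{lem:confine} provides $k_0=k_0(\Omega,T,M,\Theta)$ such that, for $k\geq k_0$ and $(D,F)\in\cA$, problem \eqref{IBVP} has a unique classical solution, with values in $B_R$. \emph{We fix such a $k$.} The first result concerns uniqueness.

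\begin{theorem}\label{thm:uniq}
For $j=1,2$, let $(D_j,F_j)\in\cA$ with $F_j\in\cC^\infty$, and let $u_j$ be the corresponding solution of \eqref{IBVP} with the input \eqref{input}. Suppose that
\begin{equation}\label{data}
D_1\partial_\nu u_1=D_2\partial_\nu u_2\quad\text{on }S\times(0,T).
\end{equation}
Then $D_1=D_2$, and the following statements hold.
\begin{enumerate}[{\rm(i)}]
\item For every $m$, the difference $F_1-F_2$ vanishes to infinite order at $0$. In particular, $F_1=F_2$ if both are real analytic.
\item If $m\leq d$, then $F_1=F_2$ on $B_R$.
\end{enumerate}
\end{theorem}

The ball in (ii) cannot be enlarged, because the solutions do not leave it. For the stability estimate we regard $D$ as known, and we measure the data in the uniform norm:
\[
\delta=\sup_{S\times(0,T)}|D\partial_\nu u_1-D\partial_\nu u_2|.
\]

\begin{theorem}\label{thm:stab}
Let $m\leq d$. There is $\kappa=\kappa(\Omega,T,R,M,D,\Theta,k)>2$ with the following property. Let $l>\kappa$ be an integer and let $M_l>0$. If $(D,F_j)\in\cA$ and $F_j\in\cC^l$ with $\|F_j\|_{\cC^l(B_R)}\leq M_l$ for $j=1,2$, then
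\begin{equation}\label{stab}
\sup_{B_R}|F_1-F_2|\leq C\,\delta^{\,1-\kappa/l},
\end{equation}
where $C$ depends only on $l$, $M_l$ and the quantities on which $\kappa$ depends.
\end{theorem}

In particular, finite smoothness is enough for the uniqueness of $F$. With more smoothness, the derivatives of $F$ are recovered at an almost Lipschitz rate.

\begin{corollary}\label{cor}
Let $m\leq d$, $n\in\mathbb N$ and $0<\vartheta<1$. There is an integer $l$ such that, under the assumptions of Theorem \ref{thm:stab}, $\|F_1-F_2\|_{\cC^n(B_R)}\leq C\delta^\vartheta$.
\end{corollary}

Some restriction on the number of species is unavoidable for smooth kinetics.

\begin{proposition}\label{prop:sharp}
Let $(D,0)\in\cA$. In each of the following cases there is a smooth $F$, with $(D,F)\in\cA$ and $F\not\equiv0$ on $B_R$, which produces the same solutions as the zero kinetics:
\begin{enumerate}[{\rm(i)}]
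\item $m>d$, and the input is \eqref{input};
\item $m\geq d+2$, and we use any finite family of inputs whose solutions for the zero kinetics are Lipschitz on $\overline\Omega\times[0,T]$.
\end{enumerate}
\end{proposition}

Our strategy comes from \cite{CDJK}. We view $(F_1-F_2)(u_2)$ as a source, we use the positivity of an adjoint solution, and we recover the states in the order in which they appear on the boundary. Three changes make this work for systems.

First, Lemma \ref{lem:confine} replaces the maximum principle. If $k$ is large, the solution satisfies $|u|\leq\varphi(t)$ for every pair in $\cA$. Each new state therefore appears first on the boundary.

Second, monomials take the place of sign intervals. In the initial boundary layer each monomial in $u$ has one sign, so a positive adjoint solution gives it a nonzero weight. This determines the Taylor coefficients of $F$ at $0$. Beretta and Vogelius \cite{BV} obtained Taylor coefficients in a similar spirit from the asymptotics at a corner.

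Third, when $m\leq d$ there is a vector field in space-time along which $u_2$ is constant and which is transversal to the boundary. Differentiating along it removes the unknown source from the equation and moves it to the boundary. Removing a source by differentiation is the device of Bukhgeim and Klibanov \cite{BK}; see \cite{Klibanov,EEK} for its use with nonlinear terms. Here no Carleman estimate is needed. We obtain a Volterra inequality, in the tradition of \cite{PR}. The second term in $\Theta$ shrinks at the parabolic rate precisely so that the constant in this inequality stays bounded as $t\to0$.

\section{Preliminaries and proof of uniqueness}\label{sec:uniq}

We write $L=\partial_t-D\Delta$ and $L_i=\partial_t-a_i\Delta$, and we use the same symbols in rescaled variables. Fix a function $\mathsf d\in\cC^\infty(\overline\Omega)$ which is positive in $\Omega$ and equals $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$.

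\begin{lemma}\label{lem:confine}
There is $k_0=k_0(\Omega,T,M,\Theta)\geq4$ such that, for $k\geq k_0$ and $(D,F)\in\cA$, problem \eqref{IBVP} with the input \eqref{input} has a unique solution $u\in\cC^{2,1}(\overline\Omega\times[0,T])$, and
\begin{equation}\label{confine}
|u(x,t)|\leq\frac{\varphi(t)}2\Big(1+e^{-\mathsf d(x)\sqrt{k/(Mt)}}\Big)\leq\varphi(t).
\end{equation}
At every point of $\partial\Omega\times(0,T]$ where $|\Theta|=1$, we have
\begin{equation}\label{hopf}
\Theta\cdot\partial_\nu u\geq\frac{\varphi(t)}2\sqrt{\frac k{Mt}} .
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $k$. Let $\widetilde F$ be the composition of $F$ with the nearest point projection onto $B_R$. It is $M$-Lipschitz and vanishes at $0$. The input is of class $\cC^3$ and satisfies $h=\partial_th=0$ at $t=0$. The contraction principle and the linear theory \cite[Ch.~IV, Theorems 5.2 and 9.1]{LSU} therefore give a solution $u\in\cC^{2,1}$ of \eqref{IBVP} with $\widetilde F$ in place of $F$. The scalar maximum principle, applied to each component, yields
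\[
\|u(t)\|_{L^\infty}\leq\sqrt m\,\varphi(t)+\sqrt m\,M\int_0^t\|u(s)\|_{L^\infty}\dd s .
\]
Since $\varphi$ is increasing, Gronwall's lemma gives $|u|\leq C\varphi$.

Set $\sigma_i=\mathsf d\sqrt{k/(a_it)}$ and $q_i=\varphi e^{-\sigma_i}$. Then
\[
L_iq_i=q_i\Big(\frac kt\big(1-|\nabla\mathsf d|^2\big)+\frac{\sigma_i}{2t}+\sqrt{\frac{ka_i}t}\,\Delta\mathsf d\Big).
\]
We have $|1-|\nabla\mathsf d|^2|\leq C\mathsf d$, $k\mathsf d/t=\sigma_i\sqrt{ka_i/t}$ and $\sigma_ie^{-\sigma_i}\leq1$. Hence $|L_iq_i|\leq C\sqrt k\,\varphi/t$. Also $|\nabla q_i|\leq C\varphi\sqrt{k/t}$.

The function $z^i=u^i-\Theta^iq_i$ is continuous on $\overline\Omega\times[0,T]$ and vanishes on the parabolic boundary. It satisfies
\[
L_iz^i=\widetilde F^i(u)-\Theta^iL_iq_i-q_iL_i\Theta^i+2a_i\nabla\Theta^i\cdot\nabla q_i .
\]
By \eqref{Theta}, there is $C_1$ such that $|L_iz^i|+|L_iq_i|\leq C_1\sqrt k\,\varphi/t$. If $\sqrt k\geq2C_1$, it follows that
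\[
L_i(\varphi-q_i)=\frac{k\varphi}t-L_iq_i\geq\frac{k\varphi}{2t}.
\]
The comparison principle then gives $|z^i|\leq2C_1k^{-1/2}(\varphi-q_i)$.

Let $\sigma=\mathsf d\sqrt{k/(Mt)}$ and $q=\varphi e^{-\sigma}$. Since $\sigma\leq\sigma_i\leq M\sigma$, we have $q_i\leq q$. By the concavity of $1-e^{-\sigma}$, we also have $\varphi-q_i\leq M(\varphi-q)$. Therefore
\[
|u|\leq q+2C_1M\sqrt{m/k}\,(\varphi-q).
\]
This implies \eqref{confine} as soon as $\sqrt k\geq4C_1M\sqrt m$. Thus $u$ takes values in $B_R$ and solves \eqref{IBVP}. It is the only classical solution because $F$ is locally Lipschitz.

At a boundary point where $|\Theta|=1$, the first inequality in \eqref{confine} is an equality. Hence $\Theta\cdot\partial_\nu u=\partial_\nu|u|\geq\frac12\partial_\nu q$, which is \eqref{hopf}.
\end{proof}

From now on, $C$ and $c$ denote positive constants depending only on $\Omega,T,R,M,D,\Theta$ and $k$. Constants written $C_l$ may also depend on an integer $l\geq3$ and on a bound $M_l$ for the $\cC^l(B_R)$ norms of the kinetics.

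We shall work at the parabolic scale. Given $x_*\in\partial\Omega$ and $\tau\in(0,T]$, we set $x=x_*+\sqrt\tau\,y$, $t=\tau s$, and $\Omega_\tau=(\Omega-x_*)/\sqrt\tau$. The boundaries $\partial\Omega_\tau$ have local charts of a fixed size, with bounds independent of $\tau$. For $y_0\in\partial\Omega_\tau$, let
\[
Q_r=\{y\in\Omega_\tau:|y-y_0|<r\}\times(1-r^2,1],\qquad \Sigma_r=\{y\in\partial\Omega_\tau:|y-y_0|<r\}\times(1-r^2,1].
\]
Fix $p=d+3$. We use two classical local estimates; see \cite[Ch.~IV, \S10, and Ch.~II, Lemma 3.3]{LSU}. For small $r$ and non-integer $\gamma>0$,
\begin{align}
\|V\|_{W^{2,1}_p(Q_r)}+\|\nabla V\|_{L^\infty(Q_r)}&\leq C\big(\|LV\|_{L^p(Q_{2r})}+\|V\|_{L^p(Q_{2r})}+\|V\|_{\cC^{2,1}(\Sigma_{2r})}\big),\label{Lp}\\
\|V\|_{\cC^{\gamma+2,\gamma/2+1}(Q_r)}&\leq C\big(\|LV\|_{\cC^{\gamma,\gamma/2}(Q_{2r})}+\|V\|_{L^\infty(Q_{2r})}+\|V\|_{\cC^{\gamma+2,\gamma/2+1}(\Sigma_{2r})}\big).\label{Schauder}
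\end{align}
The constants here depend on $r$ and $\gamma$, but not on $\tau$ or $y_0$. The same estimates hold at other times, and they hold without boundary terms on interior cylinders. Since $p>d+2$, bounded sets in $W^{2,1}_p$ have H\"older equicontinuous values and spatial gradients.

The rescaled solution $U(y,s)=u(x,t)/\varphi(\tau)$ satisfies
\begin{equation}\label{Ueq}
|U|\leq s^k,\qquad LU=G(U),\qquad G(\xi)=\frac{\tau}{\varphi(\tau)}F(\varphi(\tau)\xi).
\end{equation}
Since $F(0)=0$, we have $\|G\|_{\cC^l(B_1)}\leq C_l\tau$. By \eqref{Theta}, all derivatives of the boundary values of $U$ are bounded for $\frac14\leq s\leq1$, uniformly in $\tau$. We apply \eqref{Lp}, and then \eqref{Schauder} with $\gamma=\frac12,\frac32,\dots,l-\frac12$. This gives
\begin{equation}\label{reg}
\|U\|_{\cC^{l+3/2,\,(l+3/2)/2}(\overline{\Omega_\tau}\times[1/2,1])}\leq C_l .
\end{equation}
For $l=3$ the bound is uniform over $F$ with $(D,F)\in\cA$.

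The next lemma describes the initial boundary layer. For $z,s>0$, let
\[
v_i(z,s)=\frac{z}{\sqrt{4\pi a_is^3}}\,e^{-z^2/(4a_is)},\qquad P_i(z,s)=\int_0^s\sigma^k\,v_i(z,s-\sigma)\dd\sigma .
\]
Both functions are positive. The function $P_i$ solves $\partial_sP_i=a_i\partial_z^2P_i$ with zero initial value and boundary value $s^k$. The function $(z,\sigma)\mapsto v_i(z,s-\sigma)$ solves the adjoint equation, with a Dirac mass at time $s$ as its boundary value.

\begin{lemma}\label{lem:layer}
Let $x_*\in\partial\Omega$ with $\theta=\Theta_0(x_*)\neq0$. Let $\tau_n\to0$, and let $U_n$ be the rescaling, with $\tau=\tau_n$, of the solution for a pair $(D,F_n)\in\cA$.
\begin{enumerate}[{\rm(i)}]
\item We have $D\partial_\nu U_n(0,1)\to c_kD^{1/2}\theta$, where $c_k>0$ depends only on $k$.
\item Let $W_n\in\cC^{2,1}(\overline{\Omega_{\tau_n}}\times[0,1])$ be uniformly bounded and vanish on the parabolic boundary. Suppose that $LW_n-H_n(U_n)\to0$ uniformly, where $H_n\to H$ in $\cC(B_1;\R^m)$. Then, for $0<s\leq1$,
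\begin{equation}\label{adjoint}
-a_i\partial_\nu W_n^i(0,s)\to\int_0^s\!\!\int_0^\infty H^i\big(\theta_1P_1(z,\sigma),\dots,\theta_mP_m(z,\sigma)\big)\,v_i(z,s-\sigma)\dd z\dd\sigma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The domains $\Omega_{\tau_n}$ converge to the half-space $\{z>0\}$, where $z=-y\cdot\nu(x_*)$. On bounded sets we flatten their boundaries by diffeomorphisms which fix $0$ and tend to the identity with all derivatives. We extend $U_n$ and $W_n$ by zero to $s<0$.

Since $x_*\notin\overline Z$, the boundary values of $U_n$ on any bounded set are $s_+^k\Theta_0(x_*+\sqrt{\tau_n}\,y)$ for large $n$. Also $LU_n=O(\tau_n)$ by \eqref{Ueq}. By \eqref{Lp}, both $U_n$ and $W_n$ are locally bounded in $W^{2,1}_p$. Along a subsequence they converge weakly in this space. They also converge locally uniformly up to the boundary, together with their spatial gradients.

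The limits $U$ and $W$ are bounded and vanish at $s=0$. They satisfy $LU=0$ and $LW=H(U)$ in the half-space, with $U=s^k\theta$ and $W=0$ on $\{z=0\}$. Bounded solutions of these problems are unique. Therefore the whole sequences converge, $U^i=\theta_iP_i(z,s)$, and $W$ depends only on $(z,s)$.

By scaling, $-\partial_zP_i(0,1)=c_ka_i^{-1/2}$, and $c_k>0$ by Hopf's lemma. This proves (i). The function $W^i$ is given by the Dirichlet heat kernel of the half-line. Differentiating that formula at $z=0$ shows that $a_i\partial_zW^i(0,s)$ equals the right-hand side of \eqref{adjoint}.
\end{proof}

We now compare two pairs $(D,F_1),(D,F_2)\in\cA$ with the same diffusivities. Put
\[
F=F_1-F_2,\qquad w=u_1-u_2,\qquad \omega(t)=\sup_{|\xi|\leq\varphi(t)}|F(\xi)| .
\]
The function $\omega$ is continuous and nondecreasing. The difference $w$ vanishes on the parabolic boundary and solves the source problem
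\begin{equation}\label{weq}
Lw=F(u_2)+\big(F_1(u_1)-F_1(u_2)\big).
\end{equation}
By \eqref{confine}, the maximum principle and Gronwall's lemma,
\begin{equation}\label{wbound}
|Lw|\leq\omega(t)+M|w|,\qquad \|w(t)\|_{L^\infty}\leq C\int_0^t\omega(s)\dd s .
\end{equation}
The following lemma controls $F$ near the initial state. It holds for every $m$.

\begin{lemma}\label{lem:jet}
Let $l\geq3$ and $\|F_j\|_{\cC^l(B_R)}\leq M_l$ for $j=1,2$. There are $C_l>0$ and $\varepsilon_l\in(0,\min\{1,T\})$, independent of the particular $F_1$ and $F_2$, such that
\begin{equation}\label{jet}
\omega(\varepsilon)\leq C_l\big(\varepsilon^{-1/2}\delta+\varepsilon^{kl}\big),\qquad 0<\varepsilon\leq\varepsilon_l .
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then there are kinetics $F_{1,n},F_{2,n}$ as in the statement, and times $\tau_n\to0$, such that
\begin{equation}\label{contra}
\omega_n(\tau_n)>n\big(\tau_n^{-1/2}\delta_n+\tau_n^{kl}\big).
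\end{equation}
Here the index $n$ marks the quantities attached to $F_{1,n}$ and $F_{2,n}$. Define
\[
H_n(\xi)=\frac{(F_{1,n}-F_{2,n})(\varphi(\tau_n)\xi)}{\omega_n(\tau_n)},\qquad \xi\in B_1 .
\]
Then $\sup_{B_1}|H_n|=1$ and $H_n(0)=0$. By Taylor's formula and \eqref{contra}, $H_n$ lies within distance $C_l/n$ of a polynomial of degree less than $l$. Along a subsequence, $H_n$ therefore converges uniformly to a polynomial
\[
H(\xi)=\sum_{1\leq|\beta|<l}H_\beta\,\xi^\beta,\qquad \sup_{B_1}|H|=1 .
\]

Fix $x_*\in\partial\Omega$ with $\theta=\Theta_0(x_*)\neq0$. By (H1), $x_*\in S$. Let $U_n$ be the rescaling of $u_{2,n}$, and set
\[
W_n(y,s)=\frac{w_n(x_*+\sqrt{\tau_n}\,y,\tau_ns)}{\tau_n\,\omega_n(\tau_n)} .
\]
By \eqref{weq} and \eqref{wbound}, $W_n$ is bounded and $LW_n=H_n(U_n)+O(\tau_n)$. By \eqref{contra}, $|D\partial_\nu W_n(0,s)|\leq1/n$. Hence the right-hand side of \eqref{adjoint} vanishes for all $i$ and all $s\in(0,1]$.

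We have $P_j(\sqrt\lambda z,\lambda s)=\lambda^kP_j(z,s)$ and $v_i(\sqrt\lambda z,\lambda s)=\lambda^{-1}v_i(z,s)$. So this identity reads
\[
\sum_\beta c^i_\beta\,H^i_\beta\,\theta^\beta\,s^{k|\beta|+1/2}=0,\qquad
c^i_\beta=\int_0^1\!\!\int_0^\infty\prod_{j=1}^mP_j(z,\sigma)^{\beta_j}\;v_i(z,1-\sigma)\dd z\dd\sigma .
\]
The numbers $c^i_\beta$ are finite, strictly positive, and independent of $x_*$. Separating the powers of $s$, we see that each homogeneous polynomial $\sum_{|\beta|=j}c^i_\beta H^i_\beta\xi^\beta$ vanishes on $\Theta_0(\partial\Omega)$. By (H1), all $H^i_\beta$ are zero. This contradicts $\sup_{B_1}|H|=1$.
\end{proof}

The last lemma bounds $F$ at the newest states in terms of its values at the earlier ones. Set
\[
J(\tau)=\Big(\frac1\tau\int_0^\tau\omega(t)^p\dd t\Big)^{1/p}.
\]
Since $\omega$ is nondecreasing, so is $J$.

\begin{lemma}\label{lem:volterra}
Let $m\leq d$. There is $C_0\geq1$, independent of $l$ and $M_l$, such that the following holds. If $l\geq3$ and $\|F_j\|_{\cC^l(B_R)}\leq M_l$ for $j=1,2$, then
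\begin{equation}\label{volterra}
\sup_{|\xi|=\varphi(\tau)}|F(\xi)|\leq C_0\,J(\tau)+C_l\,\tau^{-1/2}\delta^{1-2/l},\qquad 0<\tau\leq T .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau$ and $\theta\in\mathbb S^{m-1}$. We rescale about $x_*=0$. Let $U$ be the rescaling of $u_2$, and put
\[
W(y,s)=\tau^{-1}w(\sqrt\tau\,y,\tau s),\qquad f=LW=F_1(u_1)-F_2(u_2),\qquad \mu=\partial_\nu W .
\]
By (H2), there is $y_0\in\partial\Omega_\tau$ with $\sqrt\tau\,y_0\in Z$, $y_0'/\rho\in K$ and $\Psi(y_0'/\rho)=\theta$. On the lateral boundary near $(y_0,1)$ we have
\begin{equation}\label{Ubdry}
U=s^k\,\Psi\Big(\frac{y'}{\rho\sqrt s}\Big),\qquad |U|=s^k .
\end{equation}

\medskip\noindent\textbf{Step 1: a vector field along which $U$ is constant.}
We first show that the $m\times d$ matrix $\nabla U$ is uniformly surjective at $(y_0,1)$. Write $\eta\in\R^m$ as $\eta=\alpha\theta+\eta'$ with $\eta'\perp\theta$. By \eqref{Ubdry} and (H2), the tangential derivatives of $U$ at this point are orthogonal to $\theta$ and span $\theta^\perp$. By the compactness of $K$, there is a unit tangent vector $\zeta$ with $|\eta\cdot\partial_\zeta U|\geq c|\eta'|$. By \eqref{hopf}, $\theta\cdot\partial_\nu U\geq\frac12\sqrt{k/M}$. With \eqref{reg} this gives $|\eta\cdot\partial_\nu U|\geq c|\alpha|-C|\eta'|$. The two bounds together yield $|(\nabla U)^{\mathsf T}\eta|\geq c|\eta|$.

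By \eqref{reg} with $l=3$, this inequality persists on $Q_{4r}$, for a radius $r>0$ which is independent of $\tau$, $\theta$, $F_1$ and $F_2$. We may assume that \eqref{Lp} holds with the radii $r$ and $2r$, that $16r^2\leq\frac12$, and that $4r\leq\rho$. The last condition ensures that $\Sigma_{4r}$ corresponds to a subset of $S\times(0,T]$. On $Q_{4r}$, define
\[
b=-(\nabla U)^{\mathsf T}\big(\nabla U(\nabla U)^{\mathsf T}\big)^{-1}\partial_sU,\qquad Y=\partial_s+b\cdot\nabla .
\]
Then $YU=0$, and $\|b\|_{\cC^{2,1}(Q_{4r})}\leq C$ by \eqref{reg} with $l=3$.

At $(y_0,1)$ we have $\theta\cdot\partial_sU=k$ by \eqref{Ubdry}. Taking the scalar product of $YU=0$ with $\theta$ gives $k+(b\cdot\nu)\,\theta\cdot\partial_\nu U=0$. Hence
\begin{equation}\label{transversal}
|b\cdot\nu|\geq c\quad\text{at }(y_0,1).
\end{equation}

\medskip\noindent\textbf{Step 2: the equation for $V=YW$.}
By \eqref{reg}, $V\in\cC^{2,1}(Q_{4r})$. In the rescaled variables we have $Yu_2=0$ and $Yu_1=\tau V$. Therefore $Yf=\tau\nabla F_1(u_1)V$, and
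\[
L_iV^i=\tau\,\nabla F_1^i(u_1)\cdot V+(L_ib)\cdot\nabla W^i-2a_i\sum_{j=1}^d\partial_jb\cdot\nabla\partial_jW^i .
\]
The unknown $F$ does not appear in this equation, and
\[
|V|+|LV|\leq C\big(|\partial_sW|+|\nabla W|+|\nabla^2W|\big).
\]
On the lateral boundary $W=0$, so $V=(b\cdot\nu)\mu$ there. We apply \eqref{Lp} to $V$, and then to $W$:
\begin{align*}
|\nabla V(y_0,1)|&\leq C\big(\|W\|_{W^{2,1}_p(Q_{2r})}+\|\mu\|_{\cC^{2,1}(\Sigma_{2r})}\big)\\
&\leq C\big(\|f\|_{L^p(Q_{4r})}+\|W\|_{L^p(Q_{4r})}+\|\mu\|_{\cC^{2,1}(\Sigma_{2r})}\big).
\end{align*}
By \eqref{wbound} and H\"older's inequality, $|W|\leq CJ(\tau)$ and $|f(y,s)|\leq\omega(\tau s)+CJ(\tau)$ for $s\leq1$. Thus
\begin{equation}\label{gradV}
|\nabla V(y_0,1)|\leq C\big(J(\tau)+\|\mu\|_{\cC^{2,1}(\Sigma_{2r})}\big).
\end{equation}

\medskip\noindent\textbf{Step 3: the source on the boundary.}
On the lateral boundary, $\partial_sW=0$ and $\nabla W^i=\mu^i\nu$. Differentiating the second identity along a tangent vector $\zeta$ gives
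\[
\nabla^2W^i\,\zeta=(\partial_\zeta\mu^i)\nu+\mu^i\partial_\zeta\nu .
\]
So all components of $\nabla^2W^i$ other than $\nabla^2W^i(\nu,\nu)$ are bounded by $C\|\mu\|_{\cC^{2,1}(\Sigma_{2r})}$. Up to errors of this size, we have at $(y_0,1)$
\[
f^i=-a_i\nabla^2W^i(\nu,\nu),\qquad \partial_\nu V^i=(b\cdot\nu)\,\nabla^2W^i(\nu,\nu).
\]
At this point $u_1=u_2=\varphi(\tau)\theta$, so $f=F(\varphi(\tau)\theta)$. From \eqref{transversal} and \eqref{gradV} we conclude that
\begin{equation}\label{almost}
|F(\varphi(\tau)\theta)|\leq C_0\big(J(\tau)+\|\mu\|_{\cC^{2,1}(\Sigma_{2r})}\big).
\end{equation}
So far only the $\cC^3$ bound in the definition of $\cA$ has been used.

It remains to estimate $\mu$. On $\Sigma_{4r}$ we have $|\mu|\leq M\tau^{-1/2}\delta$. Moreover, $W$ is $\varphi(\tau)/\tau$ times the difference of the two rescaled solutions, and $\varphi(\tau)/\tau\leq C$. By \eqref{reg}, the norm of $\mu$ in $\cC^{l+1/2,(l+1/2)/2}(\Sigma_{4r})$ is at most $C_l$. Interpolation gives
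\[
\|\mu\|_{\cC^{2,1}(\Sigma_{2r})}\leq C_l\,(\tau^{-1/2}\delta)^{1-2/l}\leq C_l\,\tau^{-1/2}\delta^{1-2/l}.
\]
Since $\theta\in\mathbb S^{m-1}$ was arbitrary, \eqref{volterra} follows from \eqref{almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $x_*\in\partial\Omega$ with $\Theta_0(x_*)\neq0$. By Lemma \ref{lem:layer}(i),
\[
\lim_{t\to0}\frac{\sqrt t}{\varphi(t)}\,D_j\partial_\nu u_j(x_*,t)=c_kD_j^{1/2}\Theta_0(x_*),\qquad j=1,2 .
\]
By (H1), no component of $\Theta_0$ vanishes identically on $\partial\Omega$. Hence \eqref{data} implies $D_1=D_2$.

We may now apply Lemma \ref{lem:jet} with $\delta=0$ and any $l$. It gives $\omega(t)=O(t^{kl})$ as $t\to0$, that is, $|F(\xi)|=O(|\xi|^l)$ as $\xi\to0$. This proves (i).

Let $m\leq d$. Since $J$ is nondecreasing, Lemma \ref{lem:volterra} gives $\omega(\tau)\leq C_0J(\tau)$. Put $I(\tau)=\int_0^\tau\omega^p$ and $N=C_0^p$. Then $I'\leq NI/\tau$, so $\tau^{-N}I(\tau)$ is nonincreasing on $(0,T]$. By (i), it tends to $0$ as $\tau\to0$. Hence $I=0$ and $\omega(T)=0$, which is (ii).
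\end{proof}

\section{Proof of the stability estimates}\label{sec:stab}

The proof combines Lemma \ref{lem:jet} up to a small time $\varepsilon$ with Lemma \ref{lem:volterra} after that time. It is essential that $C_0$ does not depend on $l$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Set
\[
N=(2C_0)^p,\qquad \kappa=2+\frac1k\Big(\frac Np+\frac12\Big),
\]
and let $l>\kappa$. Since $\omega(T)\leq2M$, we may assume that $\delta\leq\varepsilon_l^{kl}$, and in particular that $\delta\leq1$. For $0<\varepsilon\leq\varepsilon_l$, put
\[
E=\omega(\varepsilon)+\varepsilon^{-1/2}\delta^{1-2/l}.
\]
Let $\tau\in[\varepsilon,T]$. Every $\xi$ with $|\xi|\leq\varphi(\tau)$ satisfies either $|\xi|\leq\varphi(\varepsilon)$, or $|\xi|=\varphi(\tau')$ for some $\tau'\in[\varepsilon,\tau]$. Lemma \ref{lem:volterra} and the monotonicity of $J$ therefore give
\begin{equation}\label{omegaJ}
\omega(\tau)\leq C_0J(\tau)+C_lE,\qquad \varepsilon\leq\tau\leq T .
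\end{equation}
For $I(\tau)=\int_0^\tau\omega^p$, this implies
\[
I'\leq\frac N\tau\,I+C_lE^p,\qquad\text{hence}\qquad (\tau^{-N}I)'\leq C_lE^p\tau^{-N}.
\]
We integrate over $[\varepsilon,T]$, using $N\geq2$ and $I(\varepsilon)\leq\varepsilon E^p$. This yields $I(T)\leq C_l\,\varepsilon^{1-N}E^p$. By \eqref{omegaJ} with $\tau=T$ and by Lemma \ref{lem:jet},
\begin{equation}\label{final}
\omega(T)\leq C_l\,\varepsilon^{-N/p}E\leq C_l\,\varepsilon^{-N/p}\big(\varepsilon^{-1/2}\delta^{1-2/l}+\varepsilon^{kl}\big).
\end{equation}
If $\delta=0$, we let $\varepsilon\to0$. Since $kl>N/p$, we get $\omega(T)=0$. If $\delta>0$, we choose $\varepsilon=\delta^{1/(kl)}\leq\varepsilon_l$. Then $\varepsilon^{kl}=\delta\leq\varepsilon^{-1/2}\delta^{1-2/l}$, and \eqref{final} becomes
\[
\omega(T)\leq C_l\,\varepsilon^{-N/p-1/2}\,\delta^{1-2/l}=C_l\,\delta^{1-\kappa/l}.
\]
Since $\omega(T)=\sup_{B_R}|F_1-F_2|$, this is \eqref{stab}.
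\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $l>\max\{n,\kappa\}$ with $(1-n/l)(1-\kappa/l)\geq\vartheta$. We may assume that $\delta\leq1$. The interpolation inequality on $B_R$ and Theorem \ref{thm:stab} give
\[
\|F\|_{\cC^n(B_R)}\leq C_l\,\|F\|_{\cC^0(B_R)}^{1-n/l}\,\|F\|_{\cC^l(B_R)}^{n/l}\leq C_l\,\delta^\vartheta .\qedhere
\]
\end{proof}

\section{The number of species and further discussions}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $X\subset\R^m$ be the union of the ranges of the solutions for the zero kinetics. It is compact and contains $0$. It suffices to find $\xi\in B_R\setminus X$. Indeed, take a smooth $F$ with small $\cC^3$ norm, with $F(\xi)\neq0$, and with support disjoint from $X$. Then $(D,F)\in\cA$, and the same functions solve \eqref{IBVP} with this $F$.

In case (i), \eqref{confine} shows that $|u|=R$ is possible only on $\partial\Omega\times\{T\}$. A smooth image of this $(d-1)$-dimensional manifold cannot cover a sphere of dimension $m-1\geq d$. In case (ii), $X$ is a finite union of Lipschitz images of a subset of $\R^{d+1}$, so it has measure zero in $\R^m$.
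\end{proof}

We close with the limits of these results. For smooth kinetics and regular inputs, we do not decide whether some input other than \eqref{input} could succeed in the remaining case $m=d+1$. The exponent $k$ of the input depends on the a priori bound $M$, and the constant $\kappa$ is not explicit. Finally, we have not tested a numerical reconstruction.

\end{document}
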